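\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{glAss}{Global Assumption}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*$^\circ$}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\alph*.,ref=\alph*}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\boldsymbol{\Delta}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\rest}{{\upharpoonright}}

\title{Unions of Length $\omega_2$ Generate $\D^1_3$}
\author{Claude}
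\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the Axiom of Determinacy, we show that the $\D^1_3$ sets are exactly the sets generated from the open sets by complements and wellordered unions of length $\omega_2$. This lowers the bound $\omega_\omega$ of the Martin--Moschovakis theorem to its optimal value.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the Result}

\begin{glAss}
The background theory is $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$.\qed
\end{glAss}

For an uncountable cardinal $\kappa$, let $\B_\kappa$ be the least class of sets of reals which contains the open sets and is closed under complements and under wellordered unions of length less than $\kappa$. Suslin's theorem says that $\B_{\omega_1}=\D^1_1$. Its classical analogue at the third level of the projective hierarchy is the following.

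\begin{theorem}[Martin, Moschovakis]\label{MM}
$\boldsymbol\delta^1_3=\omega_{\omega+1}$ and $\B_{\omega_{\omega+1}}=\D^1_3$.
\end{theorem}
\begin{proof}
See \cite{Kec} or \cite[Section 7D]{Mos}.
\end{proof}

A union of $\omega_\omega$ sets is a countable union of shorter unions, so we have a chain
\[
\B_{\omega_2}\subseteq\B_{\omega_3}\subseteq\B_{\omega_4}\subseteq\dots\subseteq\B_{\omega_\omega}=\D^1_3 .
\]
This leaves the problem of determining which lengths are really needed. Is the chain strictly increasing, and if not, where does it reach $\D^1_3$? We know of no earlier answer.

Several related hierarchies suggest that all the $\omega_n$ should be needed. The least $\kappa$ for which all $\D^1_3$ sets are $\kappa$-Suslin is $\omega_\omega$. If the construction of a set must be given by a single code of size $\omega_n$, then no $n$ suffices (Lemma \ref{codes}). Likewise, the least cardinal $\kappa$ for which there is no $\kappa$-sequence of distinct sets at the $m^{\mathrm{th}}$ level of the game-quantified difference hierarchy inside $\D^1_3$ is $\omega_{m+2}$ \cite{Lev}. Nevertheless, the chain collapses almost at once.

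\begin{main}
$\B_{\omega_2}\subsetneq\B_{\omega_3}=\D^1_3$.
\end{main}
\begin{proof}
See Proposition \ref{lower} and Theorem \ref{upper}.
\end{proof}

The new assertion is the equality. The strict inclusion is a standard application of generic codes (cf.\ \cite{KW}), and we include it to show that the bound is optimal. We do not settle the corresponding problem at the higher odd levels.

\subsection{Notation}

The symbols $\omega_1$ and $\omega_2$ always denote the cardinals of $V$. For a real $r$, we put
\[
v(r):=(\omega_1^+)^{L[r]} .
\]
Since $r^\sharp$ exists, $v(r)<\omega_2$. By a theorem of Solovay, $\omega_2$ is regular and every subset of $\omega_1$ is constructible from a real \cite{Kec}. Hence the range of $v$ is cofinal in $\omega_2$.

We call a relation on the reals \emph{absolute} if it is built from $\Sigma^1_2$ relations by Boolean operations and number quantifiers. Such a relation is $\Delta^1_3$. By Shoenfield's theorem, it is computed correctly by every transitive model of $\mathrm{ZFC}$ which includes $\omega_1$.

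For premice and iteration trees we follow \cite{Outline}. All premice are built over a real $a$, and $o(W)$ is the ordinal height of $W$. A premouse $W$ is \emph{1-small} if $W|\kappa$ has no Woodin cardinal whenever $\kappa$ is the critical point of an extender on the $W$-sequence. An \emph{$\omega$-premouse} is a sound premouse which projects to $\omega$. We identify it with the real coding its theory, and we iterate it at the degree $k$ for which $\rho_{k+1}=\omega<\rho_k$.

A \emph{good $a$-mouse} is a 1-small $\omega$-premouse over $a$ which has a strategy for countable stacks of countable normal trees. The first player is allowed to drop to an initial segment at the start of each round.

We write $a^\ddagger$ for the least iterable active $\omega$-premouse over $a$ with two measurable cardinals. It is the sharp of a model
\[
M(a)=L[a,U_0,U_1]
\]
with two measurable cardinals. The rank initial segment of $M(a)$ up to the top critical point of $a^\ddagger$ belongs to $a^\ddagger$, and so is countable. Normal trees on mice no stronger than $a^\ddagger$ are linear iterations of measures. The relation ``$N=a^\ddagger$'' is $\Pi^1_2$.

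\subsection{Prerequisites}

Besides basic descriptive set theory and the comparison theory of \cite{Outline}, we use four results. Each is stated relative to a real; the published proofs relativize without change.

\begin{theorem}[Steel, Woodin]\label{mouseset}
Every $\Delta^1_3(a)$ real belongs to a good $a$-mouse.
\end{theorem}
\begin{proof}
The mouse $\M_1^\sharp(a)$ exists and is iterable \cite{MSW}; for stacks, see \cite{Schl}. It contains all $\Delta^1_3(a)$ reals \cite{PWIM}, and each of its reals lies in a proper initial segment which projects to $\omega$.
\end{proof}

\begin{theorem}[Woodin]\label{det}
Assume $\mathrm{ZFC}$. If $\delta$ is a Woodin cardinal and $a$ is a real, then $\col(\omega,\delta)$ forces $\Delta^1_2(a)$-determinacy.
\end{theorem}
\begin{proof}
See \cite[Section 6]{Nee}.
\end{proof}

\begin{theorem}[Steel, Schindler]\label{K}
Assume $\mathrm{ZFC}$. Suppose that $\Omega$ is measurable, $a$ is a real, and no proper class inner model of $\mathrm{ZFC}$ containing $a$ has a Woodin cardinal below $\Omega$. Then the core model $K=K(a)$ exists, and the following hold.
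\begin{parts}
\item $K$ is a 1-small $a$-premouse of height $\Omega$ with no Woodin cardinals.
\item\label{Kb} $K$ is $(\Omega+1)$-iterable in every generic extension by a poset in $V_\Omega$.
\item\label{Kc} Let $j$ be the ultrapower map of a normal measure on a cardinal below $\Omega$. Then there is a normal tree on $K$, of length at most $\Omega+1$, with last model $j(K)$, whose main branch does not drop and has embedding $j\rest K$.
\end{parts}
\end{theorem}
\begin{proof}
For the first two parts, see \cite[\S5]{CMIP}; part \ref{Kb} combines the iterability of $K$ with its generic absoluteness. For part \ref{Kc}, see \cite{Sch}, and also \cite[\S7]{CMIP}.
\end{proof}

\begin{theorem}[Dodd, Jensen, Mitchell]\label{smallK}
Suppose that $a\in L[y]$ and $a^\ddagger\notin L[y]$. Then the core model $K=K(a)^{L[y]}$ exists. Its normal iterations are linear iterations of measures, and it is iterable in $V$. If $\kappa$ is weakly compact in $L[y]$, then $(\kappa^+)^K=(\kappa^+)^{L[y]}$.
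\end{theorem}
\begin{proof}
See \cite{Zem} for the core model for measures of order zero and the absoluteness of linear iterability. A much more general form of the last assertion is in \cite{SS}.
\end{proof}

\subsection{Outline of the Paper}

Section \ref{sUnions} relates wellordered unions to constructibility and proves the lower bound. Sections \ref{sComp} and \ref{sBound} contain the facts about comparison and long iterations that we need. Section \ref{sWit} attaches mice to $\D^1_3$ sets. Section \ref{sCapture} shows that a mouse can be recovered from any real $y$ for which $v(y)$ is large enough. The Main Theorem is proved in Section \ref{sMain}.

\subsection{Outline of the Proof}

Let $A$ be $\D^1_3$. Membership of a real $x$ in $A$ is decided by a good mouse $N(x)$, which can be recognized in an absolute way. We sort the reals according to the ordinal $v(N(x))<\omega_2$. The task is then to show that the set of $x\in A$ with $v(N(x))\leq v(w)$ is simple, for each fixed real $w$.

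Let $y$ code $x$, $w$ and the parameter of $A$, and suppose that $N(x)\notin M(y)$. Then $N(x)$ iterates past the core model of $M(y)$. Iterating the first measure of $M(y)$ for $\omega_1$ steps induces an iteration of that core model, and the Kunen--Martin theorem bounds its height in terms of $N(x)$. This gives $v(y)<v(N(x))$. Hence, on the set that we are considering, $N(x)$ can be read from $y^\ddagger$, no matter how complicated $A$ is. A second sorting, according to $v(y^\ddagger)$, replaces $y^\ddagger$ by plain constructibility.

The method of bounding $v(y)$ by a mouse which iterates past a core model is not new. It comes from the proofs of the $\Sigma^1_3$-correctness of $K$: see Steel--Welch \cite{SW} for linear iterations, and Steel \cite[\S7]{CMIP}, which uses an idea of Hjorth, for iteration trees. See also \cite{Hjo}. Propositions \ref{cap1} and \ref{cap2} adapt those arguments to inner models of a universe in which $\M_1^\sharp$ exists. Our contribution is their use to decompose $\D^1_3$ sets.

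\section{Wellordered Unions and Constructibility}\label{sUnions}

\begin{lemma}\label{levels}
Let $w$ be a real, $\varphi$ a formula, and $\vec\xi$ a finite sequence of ordinals below $\omega_2$. Then
\[
\{x: L_{\omega_2}[x,w]\models\varphi[x,w,\vec\xi\,]\}\in\B_{\omega_3}.
\]
\end{lemma}
\begin{proof}
The elements of $L_{\omega_2}[x,w]$ are the values of the usual ranked terms. These terms do not depend on $x$, and they form a wellorderable set of size $\omega_2$. For each sentence about them, consider the set of $x$ which make it true. By induction on rank and complexity, this set is obtained from open sets by complements and unions indexed by terms.
\end{proof}

\begin{proposition}\label{lower}
$\B_{\omega_2}\neq\D^1_3$.
\end{proposition}
\begin{proof}\hfill
\begin{steps}
\item Let $\C(w)$ be the class of sets $\{x:L_\gamma[x,w]\models\varphi[x,w,\vec\xi\,]\}$, where $\omega<\gamma<\omega_2$ and $\vec\xi<\gamma$. It increases with the Turing degree of $w$. The class $\C:=\bigcup_w\C(w)$ contains the open sets and is closed under complements. Let $(B_\alpha:\alpha<\omega_1)$ be a sequence from $\C$. We show that its union is in $\C$.

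\item Consider the game in which I plays $u$, II plays $z$, and II wins iff either $u\notin\mathrm{WO}$ or $B_\alpha\in\C(z)$ for all $\alpha\leq|u|$. By $\boldsymbol\Sigma^1_1$-boundedness and countable choice, I has no winning strategy. Let $\sigma$ be one for II.

\item Fix $\alpha$, and an infinite countable $\beta\geq\alpha$. Each surjection $g:\omega\to\beta$ gives a code $u_g$ for $\beta$, and $B_\alpha\in\C(\sigma(u_g))$. Wellordered unions of meager sets are meager. So there is $p\in\beta^{<\omega}$ such that one triple $(\gamma,\varphi,\vec\xi\,)$ witnesses this for comeager many $g\supseteq p$.

\item For every $x$, comeager many $g$ are generic over $L[x,\sigma]$. Therefore $x\in B_\alpha$ iff $p$ forces, over $L[x,\sigma]$, that $L_\gamma[x,\sigma(u_{\dot g})]$ satisfies $\varphi$. This ranked forcing relation is definable over a level of $L[x,\sigma]$ which is below $\omega_2$ and does not depend on $x$. Hence $B_\alpha\in\C(\sigma)$.

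\item Take the least definition of each $B_\alpha$ from $\sigma$. The sequence of these definitions is coded by a subset of $\omega_1$, so it belongs to some $L[w]$. Thus $\bigcup_\alpha B_\alpha\in\C(\sigma\oplus w)$.

\item It follows that $\B_{\omega_2}\subseteq\C$. The set $\{\langle n\rangle^\frown x:n\in x^\sharp\}$ is $\Delta^1_3$. If it belonged to $\C(w)$, we would have $w^\sharp\in L[w]$.\qedhere
\end{steps}
\end{proof}

\section{Comparison of 1-small Premice}\label{sComp}

The arguments of this section are those of \cite{PWIM}. We give the proofs because we also need them for premice which do not project.

\begin{definition}
A premouse is \emph{plain} if it is countable, passive and 1-small, satisfies $\mathrm{ZFC}^-$, has a largest cardinal, and has no Woodin cardinal.\qed
\end{definition}

Plain premice are iterated at degree $0$. Their nondropping iteration maps are fully elementary, so their countable nondropping iterates are plain.

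A structure is \emph{$\alpha$-wellfounded} if it is wellfounded or its wellfounded part includes $\alpha$. A branch is $\alpha$-wellfounded if it drops finitely often and its direct limit is $\alpha$-wellfounded.

For a normal tree $\U$ of limit length, let $Q(\U)$ be the least level of $L(\M(\U))$ which projects below $\delta(\U)$ or defines a failure of the Woodinness of $\delta(\U)$, if there is such a level.

\begin{lemma}\label{unique}
Suppose that
\begin{enumerate}
\item $W$ is plain or is a 1-small $\omega$-premouse,
\item $\U$ is a countable normal tree on $W$ of limit length.
\end{enumerate}
If $Q(\U)$ exists and $\alpha>o(Q(\U))+\omega$, then $\U$ has at most one cofinal $\alpha$-wellfounded branch. In any case, $\U$ has at most one cofinal wellfounded branch.
\end{lemma}
\begin{proof}\hfill
\begin{steps}
\item\label{passive} Put $\delta:=\delta(\U)$. A 1-small premouse extending $\M(\U)$ has no active level above $\delta$ in which $\delta$ is Woodin. Indeed, the critical point of such a level would be either above $\delta$ or a limit of Woodin cardinals. So if a 1-small extension of $\M(\U)$ has a Q-structure at $\delta$, that structure is $Q(\U)$.

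\item Let $c$ be a cofinal wellfounded branch. If $c$ drops or $W$ is an $\omega$-premouse, then $\M^\U_c$ projects below $\delta$. Otherwise $\M^\U_c$ is plain, and $\delta$, being a limit of its cardinals, is at most its largest cardinal and is not Woodin in it. In both cases, $Q(\U)$ exists and $Q(\U)\unlhd\M^\U_c$. In the second case it is a proper initial segment.

\item Suppose that $Q(\U)$ exists, $\alpha$ is as in the statement, and $c$ is cofinal, $\alpha$-wellfounded and illfounded. By \ref{passive}, $Q(\U)$ is a proper initial segment of the wellfounded part of $\M^\U_c$.

\item By the Branch Uniqueness Theorem \cite[Theorems 6.10 and 6.12]{Outline}, two distinct cofinal branches cannot have this same Q-structure.\qedhere
\end{steps}
\end{proof}

\begin{definition}
A countable premouse $W$ is \emph{$\Pi^1_2$-iterable} if for every $\alpha<\omega_1$, every countable putative normal tree on $W$ has either an $\alpha$-wellfounded last model or an $\alpha$-wellfounded maximal branch of limit order type.\qed
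\end{definition}

This property is $\Pi^1_2$ in the codes. It holds of every $\omega_1$-iterable premouse: if a tree departs from the strategy, take the branch which the strategy chooses at the first departure.

\begin{proposition}\label{compare}
Suppose that $N$ is a good $a$-mouse and $W$ is a $\Pi^1_2$-iterable $a$-premouse.
\begin{parts}
\item\label{cmpa} If $W$ is a 1-small $\omega$-premouse, then $N\unlhd W$ or $W\unlhd N$.
\item\label{cmpb} If $W$ is plain, then either the real $N$ belongs to $W$, or $W$ embeds elementarily into an initial segment of a countable normal iterate of $N$.
\end{parts}
\end{proposition}
\begin{proof}\hfill
\begin{steps}
\item Coiterate $N$ and $W$ by least disagreement, producing padded trees $\T$ and $\U$. We use the strategy of $N$ for $\T$ and wellfounded branches for $\U$. We must check that $\U$ can always be continued.

\item Let $\lambda<\omega_1$ be a limit stage below which $\U$ moves cofinally often, and let $\delta:=\delta(\U\rest\lambda)$. The premouse $\M^\T_\lambda$ is 1-small, extends $\M(\U\rest\lambda)$, and projects below $\delta$. As in the proof of Lemma \ref{unique}, $Q(\U\rest\lambda)$ exists.

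\item For each $\alpha<\omega_1$, the tree $\U\rest\lambda$ has an $\alpha$-wellfounded maximal branch. When $\alpha$ is large, Lemma \ref{unique} applied at the earlier limit stages shows that this branch is cofinal. Applied at $\lambda$, it shows that the branch does not depend on $\alpha$. Its model is countable and $\alpha$-wellfounded for all $\alpha<\omega_1$, so it is wellfounded.

\item At a successor stage there is, for the same reason, no $\alpha$-wellfounded maximal branch of limit order type when $\alpha$ is large. So the new last model is wellfounded.

\item Since $\omega_1$ is measurable, trees of length $\omega_1$ have cofinal branches. By the proof of the Comparison Lemma \cite[Theorem 3.11]{Outline}, the coiteration ends at a countable stage. Moreover, one side does not drop on its main branch, and its last model is an initial segment of the last model of the other side. Part \ref{cmpa} follows as in \cite[Corollary 3.12]{Outline}.

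\item Let $W$ be plain. If the side just mentioned is $\U$, we get the required embedding. Otherwise, the real $N$ is definable over $\M^\T_\infty$, and either $\M^\T_\infty\lhd\M^\U_\infty$, or these models are equal and the main branch of $\U$ drops. In both cases $N\in W$.\qedhere
\end{steps}
\end{proof}

\section{Iterations of Length $\omega_1$}\label{sBound}

We need the following form of the Kunen--Martin theorem. Compare \cite{Hjo}.

\begin{lemma}\label{bound}
Suppose that
\begin{enumerate}
\item $\F$ is a family of countable stacks with last models, and $\F$ is $\Sigma^1_2(r)$ in the codes,
\item the union of any increasing $\omega$-chain from $\F$ drops finitely often on its main branch and has a wellfounded direct limit,
\item $s$ is a stack of length $\omega_1$ with $s\rest\alpha\in\F$ for all $\alpha<\omega_1$.
\end{enumerate}
Then the direct limit of $s$ has height less than $v(r)$.
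\end{lemma}
\begin{proof}\hfill
\begin{steps}
\item Consider pairs $(t,\zeta)$, where $t\in\F$ and $\zeta$ is an ordinal of the last model of $t$. Put $(t',\zeta')\prec(t,\zeta)$ if $t'$ extends $t$, there is no drop between their last models, and $\zeta'<i_{t,t'}(\zeta)$.

\item This relation is wellfounded and $\Sigma^1_2(r)$ in the codes. Its Kunen--Martin tree is a tree on $\omega_1$ which belongs to $L[r]$. So $\prec$ has rank less than $v(r)$.

\item Let $\alpha$ be past the last drop of $s$. By induction on $i_{\alpha,\omega_1}(\zeta)$, simultaneously for all such $\alpha$, the rank of $(s\rest\alpha,\zeta)$ is at least $i_{\alpha,\omega_1}(\zeta)$. Every ordinal of the direct limit has this form.\qedhere
\end{steps}
\end{proof}

\begin{corollary}\label{plainbound}
Suppose that
\begin{enumerate}
\item $N$ is a good $a$-mouse,
\item $W$ is plain and embeds elementarily into an initial segment of a countable normal iterate of $N$,
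\item $s$ is a nondropping stack of $\omega_1$ countable normal trees on $W$, all of whose models are wellfounded.
\end{enumerate}
Then the direct limit of $s$ has height less than $v(N)$.
\end{corollary}
\begin{proof}
Let $\F$ consist of all countable nondropping stacks with wellfounded models, on all $W$ as in assumption 2. By Lemma \ref{unique}, a countable normal tree on $N$ follows the strategy of $N$ iff its models are wellfounded. So $\F$ is $\Sigma^1_2(N)$.

Each such $W$ inherits a strategy for countable stacks from $N$, by pulling back. By Lemma \ref{unique} again, every member of $\F$ on $W$ follows this strategy. Hence Lemma \ref{bound} applies.
\end{proof}

\section{Mouse Witnesses for $\D^1_3$ Sets}\label{sWit}

The next two lemmas are familiar from Q-theory \cite{KMS}.

\begin{lemma}\label{games}
Let $A$ be a $\Delta^1_3(z)$ set of reals or of integers. There are games $G_x$ on $\omega$ such that
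\begin{parts}
\item the payoff sets of both players are $\Sigma^1_2(x,z)$, uniformly in $x$,
\item II has a winning strategy in $G_x$ if $x\in A$, and I has one if $x\notin A$.
\end{parts}
In particular, being a winning strategy for a given player in $G_x$ is uniformly $\Pi^1_2(x,z)$.
\end{lemma}
\begin{proof}
Choose $\Sigma^1_2(z)$ relations $S_0,S_1$ with
\[
x\in A\iff\forall u\,S_0(x,u),\qquad x\notin A\iff\forall u\,S_1(x,u).
\]
Let $\psi$ be a $\Sigma^1_2(z)$-norm on $\{(i,x,u):S_i(x,u)\}$, with value $\infty$ off this set. In $G_x$, I plays $u_0$, II plays $u_1$, and II wins iff $\psi(0,x,u_0)\leq\psi(1,x,u_1)$. At least one of these values is always an ordinal, so both payoff sets are $\Sigma^1_2(x,z)$. If $x\in A$, then II wins by playing a $u_1$ with $\neg S_1(x,u_1)$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{woodin}
Suppose that $P$ is a proper class inner model of $\mathrm{ZFC}$, $a\in P$, $\delta$ is Woodin in $P$, and $\mathcal P(\delta)\cap P$ is countable. Then $P$ contains every $\Delta^1_3(a)$ real.
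\end{lemma}
\begin{proof}
Let $b\subseteq\omega$ be $\Delta^1_3(a)$, and let $G_n$ be the games given by Lemma \ref{games}. Take $g\in V$ which is $\col(\omega,\delta)$-generic over $P$. By Shoenfield's theorem, the two $\Sigma^1_2(a)$ payoff sets of $G_n$ are complementary in $P[g]$. So $G_n$ is determined there, by Theorem \ref{det}. A strategy which wins in $P[g]$ wins in $V$. Hence $b$ is the set of $n$ for which II wins $G_n$ in $P[g]$. By homogeneity, $b\in P$.
\end{proof}

\begin{proposition}\label{witness}
Let $A$ be a $\Delta^1_3(z)$ set of reals. There is a map $x\mapsto N(x)$ such that
\begin{parts}
\item $N(x)$ is a good $(x\oplus z)$-mouse and a $\Delta^1_3(x\oplus z)$ real,
\item the relations ``$N=N(x)$'' and ``$N=N(x)$ and $x\in A$'' are absolute, with the parameter $z$.
\end{parts}
\end{proposition}
\begin{proof}\hfill
\begin{steps}
\item By the Third Periodicity Theorem \cite[Section 6E]{Mos}, the winner of $G_x$ has a $\Delta^1_3(x\oplus z)$ winning strategy. By Theorem \ref{mouseset}, some good $(x\oplus z)$-mouse contains it. Let $N(x)$ be the shortest good $(x\oplus z)$-mouse which contains a winning strategy in $G_x$.

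\item Let $\Phi(x,N)$ say that $N$ is a $\Pi^1_2$-iterable, 1-small $\omega$-premouse over $x\oplus z$, that $N$ contains a winning strategy in $G_x$, and that no proper initial segment of $N$ which projects to $\omega$ contains one. Here ``winning'' is meant in $V$. The relation $\Phi$ is absolute, and $\Phi(x,N(x))$ holds.

\item If $\Phi(x,N)$ holds, then $N$ and $N(x)$ are comparable by Proposition \ref{compare}\ref{cmpa}, and so they are equal. As the only solution of a $\Delta^1_3(x\oplus z)$ condition, $N(x)$ is $\Delta^1_3(x\oplus z)$.

\item Finally, $x\in A$ iff $N(x)$ contains a winning strategy for II.\qedhere
\end{steps}
\end{proof}

\section{Recovering Mice from Large Successors}\label{sCapture}

We start with the linear case.

\begin{proposition}\label{cap1}
Suppose that $a\in L[y]$ and $v(a^\ddagger)\leq v(y)$. Then $a^\ddagger\in L[y]$.
\end{proposition}
\begin{proof}\hfill
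\begin{steps}
\item Put $N:=a^\ddagger$ and assume that $N\notin L[y]$. Let $K$ be given by Theorem \ref{smallK}, and let $W:=K|(\omega_1^+)^K$. Since $\omega_1$ is weakly compact in $L[y]$, we have $o(W)=v(y)$.

\item Coiterate $N$ and $W$ in $L[y,N]$, with models $N_\alpha$ and $W_\alpha$. The real $N$ is not in $W$. As in the last step of Proposition \ref{compare}, the $W$-side does not drop and $W_\infty\unlhd N_\infty$.

\item The models $N_\alpha$ are countable for $\alpha<\omega_1$. So the coiteration lasts at least $\omega_1$ steps, and during these steps the $N$-side moves a countable ordinal to $\omega_1$. By the termination argument of the Comparison Lemma, this cannot happen on both sides. Therefore the map from $W$ to $W_{\omega_1}$ fixes $\omega_1$, and $\omega_1$ is the largest cardinal of $W_{\omega_1}$.

\item Any measure used later has critical point at least $\omega_1$. On the $W$-side it would cause a drop, so $W_\infty=W_{\omega_1}$. If the coiteration stops at stage $\omega_1$, then $W_{\omega_1}\unlhd N_{\omega_1}$. Otherwise, the index $\ell>\omega_1$ of the measure used on $N_{\omega_1}$ is a cardinal of $N_\infty$, and so $o(W_{\omega_1})\leq\ell$. In both cases
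\[
v(y)=o(W)\leq o(W_{\omega_1})\leq o(N_{\omega_1}).
\]

\item A linear iteration is a stack of one-step trees. Applying Lemma \ref{bound} to the family of countable linear iterations of $N$, we get $o(N_{\omega_1})<v(N)$. This contradicts $v(N)\leq v(y)$.\qedhere
\end{steps}
\end{proof}

The last step is not available for an arbitrary good mouse, since a normal tree of length $\omega_1$ need not be a stack of countable trees. The measures of $M(y)$ provide a stack which can be used in its place.

\begin{proposition}\label{cap2}
Suppose that
\begin{enumerate}
\item $a$ is recursive in $y$,
\item $N$ is a good $a$-mouse and a $\Delta^1_3(a)$ real,
\item $v(N)\leq v(y)$.
\end{enumerate}
Then $N\in y^\ddagger$.
\end{proposition}
\begin{proof}\hfill
\begin{steps}
\item Put $M:=M(y)$. It has the same reals as $y^\ddagger$, so assume towards a contradiction that $N\notin M$. Let $\mu<\Omega$ be the measurable cardinals of $M$, and let $j$ be the ultrapower map of its normal measure on $\mu$. Recall that $V_\Omega^M$ is countable.

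\item By Lemma \ref{woodin}, no proper class inner model of $M$ which satisfies $\mathrm{ZFC}$ and contains $a$ has a Woodin cardinal below $\Omega$. So Theorem \ref{K} applies in $M$. Let $K:=K(a)^M$, and let $\T\in M$ be the tree from $K$ to $j(K)$.

\item\label{cut} \textbf{Claim.} There is an inaccessible cardinal $\eta\in(\mu,\Omega)$ of $M$ with the following property. Let $W:=K|(\eta^+)^K$. Then $M$ contains a normal tree $\s$ on $W$, with last model $j(W)$, whose main branch does not drop and has embedding $j\rest W$.

\emph{Proof.} Work in $M$. Note that $j$ fixes every inaccessible above $\mu$. If $\T$ has length less than $\Omega$, choose $\eta$ above the lengths of all its extenders and let $\s:=\T$.

Otherwise, $[0,\Omega)_\T$ is a club in $\Omega$. Choose an inaccessible $\eta>\mu$ in this club such that $\mathrm{lh}(E^\T_\alpha)<\eta$ for all $\alpha<\eta$, and let $\s:=\T\rest(\eta+1)$. The critical point of $i^\T_{\eta,\Omega}$ is at least $\eta$. Since $i^\T_{0,\Omega}(\eta)=j(\eta)=\eta$, both $i^\T_{0,\eta}$ and $i^\T_{\eta,\Omega}$ fix $\eta$. So that critical point is above $\eta$, and hence above the successor of $\eta$ in $\M^\T_\eta$. It follows that $i^\T_{0,\eta}(W)=j(W)$ and $i^\T_{0,\eta}\rest W=j\rest W$.\footnote{The successor of $\eta$ in $\mathrm{HOD}^{L(\mathbb R)}$ is read from the $\eta^{\mathrm{th}}$ model of a normal tree in the same way in \cite{Kas}.}

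In both cases, all extenders of $\s$ have length below $\eta$, and $o(W)$ is regular in $K$. So $\s$ can be regarded as a tree on $W$, and it is as required.\hfill$\dashv$

\item The premouse $W$ is plain. Let $g\in V$ be $\col(\omega,\eta^{+M})$-generic over $M$. In $M[g]$, the premouse $W$ is countable and iterable, by Theorem \ref{K}\ref{Kb}. So it is $\Pi^1_2$-iterable in $M[g]$, and therefore in $V$.

\item Since $N\notin M$, we have $N\notin W$. By Proposition \ref{compare}\ref{cmpb}, $W$ embeds elementarily into an initial segment of a countable normal iterate of $N$.

\item Let $(M_\alpha,j_{\alpha,\beta}:\alpha\leq\beta\leq\omega_1)$ be the linear iteration of $M$ by its measure on $\mu$. Put
\[
W_\alpha:=j_{0,\alpha}(W),\qquad \s_\alpha:=j_{0,\alpha}(\s).
\]
By \ref{cut} and elementarity, $\s_\alpha$ is a normal tree on $W_\alpha$ with wellfounded models, last model $W_{\alpha+1}$, and embedding $j_{\alpha,\alpha+1}\rest W_\alpha$. It is countable when $\alpha<\omega_1$. For limit $\lambda$, the model $W_\lambda$ is the direct limit of the earlier $W_\alpha$.

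\item Thus $(\s_\alpha:\alpha<\omega_1)$ is a nondropping stack on $W$ with direct limit $W_{\omega_1}$. By Corollary \ref{plainbound}, $o(W_{\omega_1})<v(N)$.

\item On the other hand, $j_{0,\omega_1}(\mu)=\omega_1$, and $j_{0,\omega_1}(\eta)$ is a larger cardinal of $M_{\omega_1}$. Since $y\in M_{\omega_1}$,
\[
v(y)\leq j_{0,\omega_1}(\eta)<o(W_{\omega_1})<v(N).
\]
This contradicts assumption 3.\qedhere
\end{steps}
\end{proof}

\section{Generating $\D^1_3$}\label{sMain}

We first handle the sets which are decided by the operator $\ddagger$.

\begin{lemma}\label{dagger}
Let $w$ be a real and $R$ an absolute relation. Then
\[
E:=\{x:R(x,w,(x\oplus w)^\ddagger)\}\in\B_{\omega_3}.
\]
\end{lemma}
\begin{proof}\hfill
\begin{steps}
\item For $\xi\in\mathrm{ran}(v)$, let $E_\xi:=\{x\in E:v((x\oplus w)^\ddagger)\leq\xi\}$. Then $E$ is the union of this $\omega_2$-sequence. So it suffices to show that each $E_\xi$ is in $\B_{\omega_3}$.

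\item Fix $\xi$ and a real $w'$ with $v(w')=\xi$. We claim that $x\in E_\xi$ iff $L_{\omega_2}[x,w,w']$ satisfies
\[
\exists N\,\big(N=(x\oplus w)^\ddagger\ \wedge\ R(x,w,N)\ \wedge\ (\omega_1^+)^{L[N]}\leq\xi\big),
\]
where $\omega_1$ and $\xi$ are parameters.

\item This model satisfies $\mathrm{ZFC}$ and evaluates all three conjuncts correctly, which gives one direction. Conversely, let $x\in E_\xi$. Then
\[
v((x\oplus w)^\ddagger)\leq\xi\leq v(x\oplus w\oplus w'),
\]
so the model contains $(x\oplus w)^\ddagger$ by Proposition \ref{cap1}.

\item By Lemma \ref{levels}, $E_\xi\in\B_{\omega_3}$.\qedhere
\end{steps}
\end{proof}

\begin{theorem}\label{upper}
$\B_{\omega_3}=\D^1_3$.
\end{theorem}
\begin{proof}\hfill
\begin{steps}
\item By Theorem \ref{MM}, $\B_{\omega_3}\subseteq\D^1_3$. Conversely, let $A$ be $\Delta^1_3(z)$ and let $x\mapsto N(x)$ be given by Proposition \ref{witness}. For $\xi\in\mathrm{ran}(v)$, put
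\[
A_\xi:=\{x\in A:v(N(x))\leq\xi\}.
\]
Since $A=\bigcup_\xi A_\xi$, it suffices to show that each $A_\xi$ is in $\B_{\omega_3}$.

\item Fix $\xi$ and a real $w$ with $v(w)=\xi$. If $x\in A_\xi$, then $v(N(x))\leq v(x\oplus z\oplus w)$. By Proposition \ref{cap2}, $N(x)\in(x\oplus z\oplus w)^\ddagger$.

\item The reals of this mouse are closed under sharps. Moreover, $\omega_1$ is an indiscernible for every real, so there is a fixed formula $\theta$ such that $v(N)\leq v(w)$ iff $\theta\in(N\oplus w)^\sharp$.

\item Therefore $x\in A_\xi$ iff there are reals $N,r\in(x\oplus z\oplus w)^\ddagger$ such that
\[
\big(N=N(x)\text{ and }x\in A\big)\ \wedge\ r=(N\oplus w)^\sharp\ \wedge\ \theta\in r.
\]
The quantifiers over $N$ and $r$ are number quantifiers in the code of the mouse. So this is an absolute relation of $x$, $z\oplus w$ and $(x\oplus z\oplus w)^\ddagger$. By Lemma \ref{dagger}, $A_\xi\in\B_{\omega_3}$.\qedhere
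\end{steps}
\end{proof}

In both proofs, the sequence of sets is defined without choosing a real for each $\xi$. The reals are used only to verify, one index at a time, that the sets belong to $\B_{\omega_3}$. We finish by showing that no such argument could also choose codes.

A \emph{code of size $\kappa$} is a wellfounded tree on $\kappa$ whose terminal nodes are labelled by basic open sets and whose other nodes are labelled ``union'' or ``intersection''. It defines a set of reals by recursion.

\begin{lemma}\label{codes}
For each $n<\omega$, some $\D^1_3$ set has no code of size $\omega_n$.
\end{lemma}
\begin{proof}
By a theorem of Kunen \cite{Sol}, there is a surjection $y\mapsto X_y$ from the reals onto $\mathcal P(\omega_\omega)$ such that $\{y:\xi\in X_y\}$ is $\D^1_3$ for each $\xi$. Read $X_y$ as a labelled tree on $\omega_n$. For each node $t$ and each $\alpha<\omega_{n+1}$, consider the set of pairs $(y,x)$ such that $t$ has rank $\alpha$ in this tree and $x$ belongs to the set defined at $t$. By induction on $\alpha$ and Theorem \ref{MM}, this set is $\D^1_3$.

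Taking the union over $\alpha$ at the root gives a $\D^1_3$ set $U$ whose sections include all sets with a code of size $\omega_n$. The set $\{y:(y,y)\notin U\}$ is as required.
\end{proof}

\begin{corollary}
For each $n\geq2$, there is an $\omega_2$-sequence of sets of reals, each with a code of size $\omega_n$, whose union has no code of size $\omega_n$.
\end{corollary}
\begin{proof}
The sets with codes of size $\omega_n$ include the open sets and are closed under complements. If they were closed under unions of length $\omega_2$, they would include $\B_{\omega_3}=\D^1_3$, contrary to Lemma \ref{codes}.
\end{proof}

\end{document}
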